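\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\vr}{\varepsilon}
\newcommand{\fatou}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\expe}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title[Almost disjointness preservers by cancellation]{Almost disjointness preservers by pairwise cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oikhberg and Tradacete on
approximating positive, almost disjointness preserving operators on
$\ell_\infty^n$, $c_0$ and $c$ by disjointness preserving ones.
The argument needs only lattice operations and one average.
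It lowers the constant from $256$ to $4$, which is optimal for $\ell_\infty^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $E$ and $F$ be Banach lattices, and let $\vr \geq 0$. An operator
$T : E \to F$ is \emph{$\vr$-disjointness preserving} (\emph{$\vr$-DP}) if
$$
\big\| |Tx| \wedge |Ty| \big\| \leq \vr
$$
for all disjoint $x$ and $y$ in the unit ball of $E$. When $\vr = 0$, this says
that $T$ sends disjoint vectors to disjoint vectors, and $T$ is called
\emph{disjointness preserving} (\emph{DP}). The stability problem asks whether
an $\vr$-DP operator must be close to a DP one when $\vr$ is small.

For spaces of continuous functions, a version of this problem was studied by
G.~Dolinar \cite{Dol}, and by J.~Araujo and J.~Font \cite{AF}. The lattice setting
is due to T.~Oikhberg and P.~Tradacete \cite{OT}, who treated band preserving
operators in \cite{OT2}. Their theorem \cite[Theorem 4.1]{OT} concerns a positive
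$\vr$-DP operator $T$ from $\ell_\infty^n$, $c_0$ or $c$ into $F$. For the last two
domains, $F$ is assumed to have the Fatou Property with constant $\fatou$. The theorem provides
a DP operator $S$ with $0 \leq S \leq T$, whose distance from $T$ is at most
$256\vr$, $256\fatou\vr$ or $256\fatou^2\vr$, respectively.

The proof in \cite{OT}, which is the only one we know of, starts from a scalar
inequality for random partitions, obtained by a case distinction and a large
deviation estimate. Krivine's functional calculus transfers this inequality to $F$.
The calculus is used again to build $S$ from auxiliary functions of $n$ variables,
and further limiting arguments handle $c_0$ and $c$.

We need neither the scalar inequality nor the functional calculus. We take the
images of the unit vectors two at a time, and subtract their current infimum from
both. What remains is disjoint. What has been removed forms a weighted graph, and
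the $\vr$-DP condition bounds the weight of each cut of this graph. Since a random
cut contains half of the weight on average, little has been removed. This
treats the three domains together, with the bounds $4\vr$, $4\fatou\vr$ and $4\fatou\vr$.

The idea of averaging over partitions comes from \cite{OT}, as does the extra
vector used for $c$. The count of cut edges is the classical one
(see \cite[Chapter 2]{AS}). For scalars, our cancellation resembles
the pairing of unequal votes in the majority algorithm of Boyer and Moore \cite{BM}.

Section \ref{s:basics} fixes our conventions on sums. Section \ref{s:cancel}
contains the cancellation lemma, and the theorem is deduced from it in
Section \ref{s:c_0} (Theorem \ref{t:main}). The last two sections are supplements.
Section \ref{s:other} gives short proofs of approximation results for operators into
$C(K)$ and $L_q$, which improve others from \cite{OT}.
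Section \ref{s:counter} shows that the constant $4$ for $\ell_\infty^n$, and the linear
dependence on $\fatou$ for $c_0$ and $c$, cannot be improved.

Our terminology follows \cite{AB} and \cite{MN}. The closed unit ball of $E$ is
$\ball(E)$. Scalars may be real or complex; in both cases $|Ux| \leq U|x|$ for a positive
operator $U$. Results of \cite{OT} are numbered as in its arXiv version.

\section{Basic facts}\label{s:basics}

As in \cite{OT}, we say that $F$ has the \emph{Fatou Property with constant $\fatou \geq 1$}
if every increasing net in $\ball(F)_+$ has a supremum, of norm at most $\fatou$.
Such a lattice is Dedekind complete.

The sum $\sum_{i \in I} a_i$ of a family in $F_+$ means the supremum of its finite
subsums. We abbreviate $\sum_{i \in A} a_i$ to $a_A$.
Infinite sums will occur only in lattices with the Fatou Property. There, a family
whose finite subsums have norm at most $C$ has a sum, of norm at most $\fatou C$.
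Such sums can be regrouped and added termwise, because suprema are associative and
$\sup(X+Y) = \sup X + \sup Y$. Finally, disjoint complements are bands. Hence
$\sum_i a_i \perp \sum_j b_j$ whenever $a_i \perp b_j$ for all $i$ and $j$.

\section{A cancellation lemma}\label{s:cancel}

\begin{lemma}\label{l:cancel}
Suppose $(f_i)_{i \in I}$ is an at most countable family of positive elements of a Banach
lattice $F$, and
\begin{equation}\label{eq:cut}
\| f_A \wedge f_B \| \leq \vr \quad \text{for all disjoint finite } A, B \subset I .
\end{equation}
If $I$ is finite, put $\fatou = 1$. Otherwise, assume that $F$ has the Fatou Property
with constant $\fatou$. Then there are pairwise disjoint $g_i \in [0,f_i]$ with
$$
\Big\| \sum_{i \in I} (f_i - g_i) \Big\| \leq 4 \fatou \vr .
$$
\end{lemma}

\begin{proof}
Arrange the two-element subsets of $I$ in a sequence, and start with the remainders
$r_i = f_i$. When the pair $\{i,j\}$ comes up, set
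$$
w_{ij} = w_{ji} = r_i \wedge r_j ,
$$
and subtract this vector from both $r_i$ and $r_j$. The two new remainders are
positive and disjoint. Put $w_{ii} = 0$. As the remainders stay positive, we have
$\sum_j w_{ij} \leq f_i$. The vector
$$
g_i = f_i - \sum_{j \in I} w_{ij} \geq 0
$$
lies below every value taken by $r_i$. Therefore the $g_i$ are pairwise disjoint.

Now fix a finite set $J \subset I$. For $A \subset J$, summing first over $j$ or first
over $i$ gives
$$
\sum_{i \in A} \sum_{j \in J \setminus A} w_{ij} \leq f_A \wedge f_{J \setminus A} .
$$
An ordered pair of distinct elements of $J$ occurs on the left for exactly one
quarter of the sets $A$. Taking the average $\expe_A$ over all $A \subset J$, we get
$$
\sum_{i,j \in J} w_{ij} \leq 4 \, \expe_A \big( f_A \wedge f_{J \setminus A} \big) .
$$
By \eqref{eq:cut}, the right hand side has norm at most $4\vr$. Since $J$ is arbitrary,
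the sum $\sum_{i,j \in I} w_{ij} = \sum_{i \in I} (f_i - g_i)$ exists, and has norm
at most $4 \fatou \vr$.
\end{proof}

The following consequence will be used only in Section \ref{s:other}.

\begin{corollary}\label{c:max}
If a finite family $(f_i)$ in $F_+$ satisfies \eqref{eq:cut}, then
$\| \sum_i f_i - \bigvee_i f_i \| \leq 4\vr$.
\end{corollary}

\begin{proof}
By disjointness, $\sum_i g_i = \bigvee_i g_i \leq \bigvee_i f_i$. Thus
$0 \leq \sum_i f_i - \bigvee_i f_i \leq \sum_i (f_i - g_i)$.
\end{proof}

\section{Positive operators on $\ell_\infty^n$, $c_0$ and $c$}\label{s:c_0}

\begin{theorem}\label{t:main}
Suppose $F$ is a Banach lattice, and $T : E \to F$ is a positive $\vr$-DP operator.
\begin{enumerate}
\item
If $E = \ell_\infty^n$, there is a DP operator $S$ with $0 \leq S \leq T$ and
$\|T - S\| \leq 4\vr$.
\item
If $E$ is $c_0$ or $c$, and $F$ has the Fatou Property with constant $\fatou$,
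there is a DP operator $S$ with $0 \leq S \leq T$ and $\|T - S\| \leq 4 \fatou \vr$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), put $\fatou = 1$. Let $I$ be $\{1, \ldots, n\}$, $\NN$ or
$\NN \cup \{\infty\}$, according as $E$ is $\ell_\infty^n$, $c_0$ or $c$.
For $x \in c$ write $x_\infty = \lim_i x_i$. In this way $E$ is always a sublattice of
$\ell_\infty(I)$. Let $f_i = T\delta_i$, where $\delta_i$ ($i \neq \infty$) are the
unit vectors. If $E = c$, let also
$$
f_\infty = T\one - \sum_{i \in \NN} f_i \geq 0 .
$$
The finite subsums of $f = (f_i)_{i \in I}$ have norm at most $\|T\|$, so its sum exists.
For any family $a = (a_i)_{i \in I}$ with $0 \leq a_i \leq f_i$, the additive map
$$
U_a x = \sum_{i \in I} x_i a_i \qquad (x \in E_+)
$$
extends to a positive operator $U_a : E \to F$, and $\|U_a\| \leq \| \sum_i a_i \|$.
We have $U_f = T$, since these operators agree on each $\delta_i$, and also on $\one$ if $E = c$.

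To check \eqref{eq:cut}, take disjoint finite sets $A, B \subset I$, where we may assume
$\infty \notin A$. Let $x = \one_A$. Let $y = \one - \one_A$ if $\infty \in B$, and
$y = \one_B$ otherwise. Then $x$ and $y$ are disjoint elements of $\ball(E)_+$, with
$f_A \leq Tx$ and $f_B \leq Ty$. Hence $\|f_A \wedge f_B\| \leq \vr$.

Take $g = (g_i)$ from Lemma \ref{l:cancel}, and set $S = U_g$. Then $S$ and
$T - S = U_{f-g}$ are positive, and
$$
\|T - S\| \leq \Big\| \sum_{i \in I} (f_i - g_i) \Big\| \leq 4 \fatou \vr .
$$
If $x \perp y$ in $E$, then $|x_i| g_i \perp |y_j| g_j$ for all $i, j \in I$.
So $S|x| \perp S|y|$, and therefore $Sx \perp Sy$.
\end{proof}

\section{Operators into $C(K)$ and $L_q$}\label{s:other}

In this section the order of $E$ is given by a normalized $1$-unconditional basis
$(\delta_i)$, finite or infinite, and $f_i = T \delta_i$. By density, it is enough to
define and estimate operators on finitely supported vectors. An operator on $E$ is DP as soon
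as the images of the $\delta_i$ are pairwise disjoint.

The first result should be compared with \cite[Theorems 5.1--5.3]{OT}. Cutting off at height
$\vr$, as is done there for $c_0$, works for every $E$ and needs no completeness assumption on $C(K)$.

\begin{theorem}\label{t:C(K)}
Suppose $K$ is a compact Hausdorff space, and $T : E \to C(K)$ is $\vr$-DP. Then there is a DP
operator $S$ with $\|S\| \leq \|T\|$ and $\|T - S\| \leq 3\vr$. If $T$ is positive, we can
have $0 \leq S \leq T$.
\end{theorem}

\begin{proof}
Let $S\delta_i = (|f_i| - \vr)_+ \operatorname{sign} f_i$. These functions are continuous.
They are disjoint, since $|f_i| \wedge |f_j| \leq \vr$ for $i \neq j$.
They lie in $[0,f_i]$ if $T \geq 0$.

Fix $t \in K$ and a finitely supported $x \in \ball(E)$. Put $a_i = |x_i f_i(t)|$ and
$b_i = |x_i| \min\{|f_i(t)|, \vr\}$, so that $b_i \leq \min\{a_i, \vr\}$. Then
$$
|[Sx](t)| \leq \sum_i a_i , \qquad |[(T-S)x](t)| \leq \sum_i b_i .
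$$
Multiplying the coordinates of $x$ by unimodular scalars, we obtain $z \in \ball(E)$ with
$z_i f_i(t) = a_i$. Thus $\sum_i a_i \leq \|T\|$. Applying the $\vr$-DP condition to
$z \one_A$ and $z \one_{A^c}$, we get $\min\{b_A, b_{A^c}\} \leq \vr$ for every $A$.
Suppose $\sum_i b_i > 3\vr$. The shortest initial segment $A$ with $b_A > \vr$ has
$b_A \leq 2\vr$, so $b_{A^c} > \vr$ as well. This contradiction completes the proof.
\end{proof}

Next, call $E$ \emph{$q$-convex with constant $1$} if
$\|(|x|^q + |y|^q)^{1/q}\|^q \leq \|x\|^q + \|y\|^q$ for all $x, y \in E$.
This holds for $E = \ell_q$, and for every $E$ when $q = 1$. The theorem below gives
an estimate linear in $\vr$, where \cite[Theorems 6.1 and 6.2]{OT} have one of order $\sqrt{\vr}$.
It also dispenses with the reflexivity and shrinking assumptions of \cite[Section 7]{OT}.

We use the following case of Fan's minimax theorem \cite{Fan}. Let $H$ be a non-empty compact convex
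subset of a Hausdorff locally convex space, and $D$ a non-empty convex set. If
$\Phi : H \times D \to \mathbb{R}$ is affine in each variable and continuous in the first, then
$\min_H \sup_D \Phi = \sup_D \min_H \Phi$.
The set $H$ chosen below appears in \cite[Section 7]{OT}, following Dor \cite{Dor}.

\begin{theorem}\label{t:Lq}
Suppose $1 \leq q < \infty$, $E$ is $q$-convex with constant $1$, and $T : E \to L_q(\mu)$ is
positive and $\vr$-DP. Then there is a DP operator $S$ with $0 \leq S \leq T$ and
$\|T - S\| \leq 12 \vr$. For $q = 1$, the bound is $8\vr$.
\end{theorem}

\begin{proof}
Restricting to the union of the supports of the $f_i$, we may assume that $\mu$ is $\sigma$-finite.
Let $H$ consist of the families $(h_i)$ in $L_\infty(\mu)_+$ with $\sum_i h_i \leq \one$.
This set is convex, and compact in the product of the weak$^*$ topologies. Let $D$ consist of
the sequences $x^q = (x_i^q)_i$, where $x \in \ball(E)_+$ is finitely supported. By
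$q$-convexity, $D$ is convex. Define
$$
\Phi(h, x^q) = \sum_i x_i^q \int (1 - h_i) f_i^q \, d\mu .
$$
For each such $x$, the finite family $(x_i f_i)$ satisfies \eqref{eq:cut}. Lemma \ref{l:cancel}
yields disjoint $g_i \in [0, x_i f_i]$, and with $h_i = \one_{\{g_i > 0\}}$ we have
$$
\Phi(h,x^q) \leq \int \sum_i (x_i f_i - g_i)^q \, d\mu
\leq \Big\| \sum_i (x_i f_i - g_i) \Big\|^q \leq (4\vr)^q .
$$
By the minimax theorem, a single $h \in H$ satisfies $\Phi(h, \cdot) \leq (4\vr)^q$ on all of $D$.

For this $h$, the sets $\{h_i > 1/2\}$ are disjoint up to null sets. So
$S\delta_i = f_i \one_{\{h_i > 1/2\}}$ defines a DP operator with $0 \leq S \leq T$.
The functions $u_i = (T-S)\delta_i$ satisfy $u_i^q \leq 2(1-h_i) f_i^q$. Hence, for $x$ as above,
$$
\Big\| \bigvee_i x_i u_i \Big\|^q \leq \sum_i x_i^q \int u_i^q \, d\mu \leq 2 (4\vr)^q .
$$
If $q = 1$, the middle term equals $\|(T-S)x\|$, which is therefore at most $8\vr$. In general,
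$(x_i u_i)$ satisfies \eqref{eq:cut}, and Corollary \ref{c:max} gives
$\|(T-S)x\| \leq 4\vr + 2^{1/q} \cdot 4\vr \leq 12\vr$.
\end{proof}

\section{Counterexamples}\label{s:counter}

We first show that $4$ is the best constant in Theorem \ref{t:main}(1). Like
\cite[Proposition 8.1]{OT}, the example is built on the complete graph.

\begin{proposition}\label{p:sharp}
For $n \geq 2$ and $\vr = n^2/8$, there are a Banach lattice $F$ and a positive $\vr$-DP operator
$T : \ell_\infty^n \to F$ such that $\|T - S\| \geq 4(1 - 1/n)\vr$ for every DP operator $S$ with
$0 \leq S \leq T$.
\end{proposition}

\begin{proof}
Let $F$ be the $\ell_1$-sum of copies of $C[0,1]$, indexed by the pairs $1 \leq i < j \leq n$. Set
$$
(Tx)_{ij}(t) = t x_i + (1-t) x_j .
$$
Take disjoint $x$ and $y$ in the unit ball. The component $(|Tx| \wedge |Ty|)_{ij}$ vanishes
unless one of $i, j$ is in the support of $x$ and the other is in the support of $y$.
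There are at most $n^2/4$ such pairs, and for each of them the component is at most
$\min\{t, 1-t\} \leq 1/2$. So $T$ is $\vr$-DP.

Now let $S$ be DP with $0 \leq S \leq T$, and fix $i < j$. The functions $(S\delta_i)_{ij}$ and
$(S\delta_j)_{ij}$ are disjoint, and vanish at $0$ and at $1$ respectively. As $[0,1]$ is connected,
they have a common zero. Since $(S\delta_k)_{ij} = 0$ for all other $k$, the function
$((T-S)\one)_{ij}$ equals $1$ at that point. Adding over the pairs, we obtain
$\|T - S\| \geq n(n-1)/2 = 4(1-1/n)\vr$.
\end{proof}

The factor $\fatou$ in Theorem \ref{t:main}(2) is also needed.

\begin{proposition}\label{p:fatou}
Let $\fatou \geq 1$ and $\vr = 1/\fatou$, and let $E$ be $c_0$ or $c$. There are a Banach lattice $F$
having the Fatou Property with constant $\fatou$, and a positive $\vr$-DP operator $T : E \to F$, such that
$\|T - S\| \geq \fatou \vr$ for every DP operator $S$ with $0 \leq S \leq T$.
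\end{proposition}

\begin{proof}
Let $F$ be $\ell_\infty$ with the norm $\|z\| = \max\{ \vr \|z\|_\infty, \limsup_k |z_k| \}$.
Since $\|z\| \leq \|z\|_\infty \leq \fatou \|z\|$, it has the Fatou Property with constant $\fatou$. Define
$$
(Tx)_k = x_1 + \fatou x_{k+1} \quad \text{if } E = c_0, \qquad
(Tx)_k = x_k + x_\infty \quad \text{if } E = c .
$$
Take disjoint $x, y \in \ball(E)$. By symmetry we may assume $y_1 = 0$ in the first case, and
$y_\infty = 0$ in the second. Then $|Tx| \wedge |Ty|$ is a null sequence bounded by $1$, so its norm
is at most $\vr$. It remains to show that $\|T - S\| \geq 1$.

Let $E = c_0$. If $S\delta_1 = 0$, then $\|(T-S)\delta_1\| = \|\one\| = 1$. Otherwise
$(S\delta_1)_k \neq 0$ for some $k$. This forces $(S\delta_{k+1})_k = 0$, hence
$\|(T-S)\delta_{k+1}\| \geq \vr \fatou = 1$.

Let $E = c$. For each $k$, the numbers $(S\delta_k)_k$ and $(S(\one - \delta_k))_k$ lie in $[0,1]$,
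and one of them is zero. Thus $S\one \leq \one$, while $T\one = 2 \cdot \one$. Hence
$\|(T-S)\one\| \geq 1$.
\end{proof}

\end{document}
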